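# A short proof of optimal cluster recovery in the labeled stochastic block model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yun and Proutiere showed that the optimal number of misclassified vertices in the labeled stochastic block model is $ne^{-(1+o(1))nD}$, and that their parameter-free Spectral Partition algorithm attains it. We give a short, self-contained proof for the same algorithm. The lower bound is one comparison with a binomial variable. The upper bound rests on one edge-counting lemma, which controls the spectral step, the parameter estimates and the likelihood iterations. The proof needs fewer hypotheses and gives a smaller error term. It also shows that the equality case of the original achievability statement must be excluded.

## 1. The theorem

### 1.1 Model and statement

Fix $K\ge2$, $L\ge1$ and a positive probability vector $\alpha=(\alpha_1,\dots,\alpha_K)$. The vertices $v\in V=[n]$ receive independent clusters $\sigma_v$ with law $\alpha$. Write $V_k=\{v:\sigma_v=k\}$.

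Given $\sigma$, each pair of distinct vertices independently receives a label $x_{uv}\in\{0,\dots,L\}$ with law $p_{\sigma_u\sigma_v}$. The laws $p_{ij}=p_{ji}$ may depend on $n$, and $0$ is the most frequent label. A pair with a nonzero label is an *edge*. Put
$$\bar p=\max_{i,j,\ \ell\ge1}p_{ij}(\ell),\qquad d=n\bar p,\qquad \lambda=\log d .$$
The assumptions of Yun and Proutiere [YP] are as follows, with positive constants $\eta,\epsilon,\kappa$.

- **(A1)** $p_{ij}(\ell)\le\eta\,p_{ik}(\ell)$ for all $i,j,k,\ell$.
- **(A2)** $\sum_k\sum_{\ell\ge1}(p_{ik}(\ell)-p_{jk}(\ell))^2\ge\epsilon\bar p^2$ for $i\ne j$.
- **(A3)** $np_{ij}(\ell)\ge d^{\kappa}$ for all $i,j$ and $\ell\ge1$.

For a tuple $y=(y_1,\dots,y_K)$ of label laws, define
$$\Phi_i(y)=\sum_k\alpha_k\,\mathrm{KL}(y_k,p_{ik}),\qquad D_{ij}=\min_y\max\{\Phi_i(y),\Phi_j(y)\},\qquad D=\min_{i\ne j}D_{ij}.$$
An algorithm sees the labels and outputs $\hat\sigma:V\to\mathbb N$. Its number of errors is
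$$\mathrm{err}=\min_\pi\#\{v:\hat\sigma_v\ne\pi(\sigma_v)\},$$
where $\pi$ ranges over the injections $[K]\to\mathbb N$.

"Whp" means with probability tending to $1$. The constants $c,C>0$ and those in $O(\cdot)$ do not depend on $n$, and $n$ is large throughout.

**Theorem.** *Assume (A1) and $d\to\infty$. Put $h=\sqrt d\,\log d$ and $s_\pm=ne^{-nD\pm h}$.*

**(a)** *Every algorithm, even a randomized one that knows the parameters, has $\mathbb E\,\mathrm{err}\ge s_-$. If $s_-\ge1$, then $\mathrm{err}>s_-$ whp.*

**(b)** *If (A2) and (A3) also hold, the Spectral Partition algorithm (SP) of [YP] has $\mathrm{err}\le s_+$ whp.*

Under (A2) we have $cd\le nD\le Cd$ by Lemma 1 below, so $h=o(nD)$.

### 1.2 The three theorems of Yun and Proutiere

Assume (A1) and (A2), and let $s=o(n)$. In items 1 and 2, assume also that $d\to\infty$.

1. **[YP, Theorem 1].** *If some algorithm has $\limsup\mathbb E\,\mathrm{err}/s\le1$, then $\liminf nD/\log(n/s)\ge1$.* Indeed, (a) gives $\log(n/s)\le nD+h+o(1)$.

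2. **[YP, Theorem 2].** *Under (A3), SP makes at most $s$ errors whp whenever $\log(n/s)\le nD-h$, and in particular whenever $\liminf nD/\log(n/s)>1$. If the liminf equals $1$, it makes at most $s(n/s)^{o(1)}$ errors whp.* This is (b).

3. **[YP, Theorem 3].** *Exact recovery whp requires $\liminf nD/\log n\ge1$. Under (A3), SP achieves it if the inequality is strict.* Sufficiency is item 2 with $s=1/2$.

   For necessity, suppose $nD\le(1-c)\log n$ along a subsequence, so that $d=O(\log n)$. The proof of (a) uses $\bar p$ only as an upper bound, so we may raise it to $\max\{\bar p,(\log n)/n\}$. Then $d\to\infty$ and $s_-\ge1$, so every algorithm errs whp along the subsequence.

**The equality case.** The achievability statements in [YP] are printed with "$\liminf\ge1$". Their proof uses the stronger condition
$$\log(n/s)+\sqrt{\log(n/s)}\le nD-d/\log^3d,$$
which item 2 covers.

At equality the printed statements are false. Take $K=2$, $L=1$, $\alpha=(\frac12,\frac12)$ and $f=\log n-(\log n)^{2/3}$. Let the edge probability be $8f/n$ within clusters and $2f/n$ across. Then (A1)–(A3) hold. By symmetry, Lemma 1 applies with $t=\frac12$ and gives $nD=f+o(1)$. So $nD/\log(n/s)\to1$ for $s=1/2$. But $s_-\to\infty$, so by (a) the number of errors of *every* algorithm tends to infinity in probability.

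### 1.3 Previous work and what is new

I know of two proofs for general labeled models. One is [YP]. The other is by Ariu, Proutiere and Yun [APY], who quote the lower bound from [YP]. They modify SP to obtain an upper bound that also holds in expectation, for $\bar p=O(\log n/n)$. Both proofs import a spectral norm theorem for trimmed sparse graphs [FO, CO, LLV].

Other results treat special cases.

- Abbe and Sandon [AS] found the exact recovery threshold for $L=1$.
- Minimax rates and homogeneous models are treated in [ZZ, GMZZ1, XJL, ADL]. The last of these also has a general lower bound in expectation.
- For $L=1$ and known $K$, Zhou and Li [ZL] and Zhou [Z] obtain risk bounds that are sharp up to constants, using leave-one-out arguments.
- Also for $L=1$ and known $K$, Liu, Wang and Yue [LWY] obtain the optimal exponent for variational EM, using regularized operator norm bounds.

The contribution here is the proof. It makes the following replacements.

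| In [YP] | Here |
|---|---|
| Two separate converses | One binomial comparison (§3) |
| Imported spectral norm theorem | A weaker bound that suffices, deduced from Lemma 2 |
| Imported power method theorems | One convexity inequality (Lemma 4) |
| Union bound over partitions | Lemma 2 |
| Method of types | One exponential moment |
| A core set defined by three conditions, a peeling process to bound its size, and a second spectral estimate | Lemma 2, applied to consecutive error sets |

The proof also removes the hypothesis $\bar p=o(1)$, reduces the loss in the upper bound from $d/\log^3d$ to $\sqrt d\log d$, and gives the lower bound in probability.

Several ingredients are known.

- Tilting followed by Chebyshev's inequality goes back to [SGB].
- Small sets without internal edges are used in [AS], and revealing most clusters to fix the permutation is used in [GMZZ2].
- The light/heavy decomposition is due to Kahn and Szemerédi [FKS]. Passing from edge counts to a norm bound at a logarithmic cost is in the spirit of [BL].
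- Lemma 4 is a crude form of the analysis in [HMT], and the geometry of Lemma 5 follows [YP].
- Recursions of the form "oracle error plus contraction" appear in [GZ, LWY].

Besides the inequalities of Markov and Chebyshev, we use two textbook facts.

- **Chernoff's bound.** A sum of independent indicators with mean at most $\mu$ is at least $\nu\ge\mu$ with probability at most $(e\mu/\nu)^\nu$.
- **Nets** [V, Lemmas 5.2 and 5.4]. There is a set of at most $9^m$ unit vectors $z\in\mathbb R^m$ such that $\|X\|\le2\max_z|z^\top Xz|$ for every symmetric matrix $X$.

## 2. The divergence

By (A1) and symmetry, $p_{ij}(\ell)\le\eta^2p_{i'j'}(\ell)$ for all indices. We may therefore discard labels of probability zero. Since $0$ is the most frequent label, it also follows that all $p_{ij}(0)\ge c$. Hence
$$|\log p_{ij}(0)|\le\frac{1-p_{ij}(0)}{p_{ij}(0)}=O(\bar p).\tag{1}$$

Call a function $f$ on the labels *tame* if $f(0)=O(\bar p)$ and $f(\ell)=O(1)$ for all $\ell$. Given $i\ne j$, the functions $g_k=\log(p_{jk}/p_{ik})$ are tame. For $t\in[0,1]$ put
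$$Z_k=\sum_\ell p_{ik}(\ell)e^{tg_k(\ell)},\qquad q_k=p_{ik}e^{tg_k}/Z_k .$$

**Lemma 1.** *For some $t\in[0,1]$,*
$$\Phi_i(q)=\Phi_j(q)=-\sum_k\alpha_k\log Z_k=D_{ij}.$$
*Moreover, $\log Z_k=O(\bar p)$, and $\log(q_k/p_{ik})$ and $\log(q_k/p_{jk})$ are tame. Under (A2), $D_{ij}\ge c\bar p$.*

*Proof.* For all $t$ and $y$,
$$(1-t)\Phi_i(y)+t\Phi_j(y)=\sum_k\alpha_k\mathrm{KL}(y_k,q_k)-\sum_k\alpha_k\log Z_k .$$
So $D_{ij}\ge-\sum_k\alpha_k\log Z_k$ for every $t$. Now $\Phi_i(q)=0$ at $t=0$ and $\Phi_j(q)=0$ at $t=1$, so by continuity some $t$ has $\Phi_i(q)=\Phi_j(q)$. For this $t$, the choice $y=q$ attains the bound.

Next, $\min\{p_{ik}(0),p_{jk}(0)\}\le Z_k\le1$. So (1) gives $\log Z_k=O(\bar p)$, and tameness follows. Finally, taking $t=\frac12$ and using $-\log Z\ge1-Z$,
$$D_{ij}\ge\frac12\sum_{k,\ell}\alpha_k\Big(\sqrt{p_{ik}(\ell)}-\sqrt{p_{jk}(\ell)}\Big)^2\ge\frac{\epsilon\bar p}{8}\min_k\alpha_k .\qquad\blacksquare$$

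## 3. The lower bound

We reveal enough information to leave independent copies of a one-vertex testing problem. Choose $i\ne j$ with $D_{ij}=D$.

**Decoupling.** Let $W=[m]$, where $m=\lceil1/(\lambda\bar p)\rceil=o(n)$. Generate the labels inside $W$ in two stages.

- Declare each pair *open* with probability $L\bar p$, independently of the other pairs and of $\sigma$. If $W$ contains a pair at all, then $L\bar p<L/\lambda<1$.
- Give each open pair $uv$ the label $\ell\ge1$ with probability $p_{\sigma_u\sigma_v}(\ell)/(L\bar p)$. All remaining pairs get label $0$.

Let $U$ be the set of vertices of $W$ in no open pair, and let $n_k=|V_k\setminus W|$. We have $\mathbb E|W\setminus U|\le m(m-1)L\bar p=o(m)$. So by Markov's and Chebyshev's inequalities, whp
$$|U|\ge m/2,\qquad |n_k-\alpha_k(n-m)|\le\sqrt{n\lambda}\quad\text{for all }k.\tag{2}$$

Condition on the open pairs, on $\sigma$ outside $U$, on the labels of all pairs disjoint from $U$, and on the algorithm's randomness. Assume that (2) holds. What remains random is $(\sigma_v,Y_v)_{v\in U}$, where $Y_v=(x_{vw})_{w\notin W}$. These pairs are i.i.d., with
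$$\mathbb P(\sigma_v=k,\ Y_v=y)=\alpha_kP_k(y),\qquad P_k=\bigotimes_{w\notin W}p_{k\sigma_w}.$$

**The permutation.** Let $\pi^*$ minimize the number of errors outside $W$, with ties broken by a fixed rule. We claim that
$$\mathrm{err}\ge\#\{v\in U:\hat\sigma_v\ne\pi^*(\sigma_v)\}.$$
Indeed, let $\pi$ attain $\mathrm{err}$. If $\pi=\pi^*$, the claim is clear. If $\pi(k)\ne\pi^*(k)$, then every vertex of $V_k\setminus W$ is an error for $\pi$ or for $\pi^*$. By the minimality of $\pi^*$, we get $\mathrm{err}\ge n_k/2\ge m$.

**The binomial.** Given all the $Y_v$, both $\hat\sigma$ and $\pi^*$ are determined, while the $\sigma_v$ are still independent. So the events $\hat\sigma_v\ne\pi^*(\sigma_v)$ are conditionally independent. Each has probability at least $\min_{k\in\{i,j\}}\mathbb P(\sigma_v=k\mid Y_v)$. Averaging over the i.i.d. vectors $Y_v$ shows that $\mathrm{err}$ stochastically dominates
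$$\mathrm{Bin}(|U|,\rho),\qquad\text{where }\ \rho=\sum_y\min\{\alpha_iP_i(y),\alpha_jP_j(y)\}.$$

**Its mean.** Let $Q=\bigotimes_{w\notin W}q_{\sigma_w}$, with $q$ from Lemma 1. Under $Q$, each of $\log(Q/P_i)$ and $\log(Q/P_j)$ is a sum of independent tame terms. Since $q_k(\ell)=O(\bar p)$ for $\ell\ge1$, each term has mean and second moment $O(\bar p)$.

Each sum therefore has variance $O(d)$. By Lemma 1 and (2), its mean is at most $nD+O(\bar p\sqrt{n\lambda})=nD+O(\sqrt{d\lambda})$. By Chebyshev's inequality, both sums are at most $nD+h/2$ with $Q$-probability at least $\frac12$. Hence $\rho\ge c\,e^{-nD-h/2}$, and
$$\frac{|U|\rho}{s_-}\ge\frac{c\,e^{h/2}}{\lambda d}\to\infty .$$

Since (2) holds whp, $\mathbb E\,\mathrm{err}\ge s_-$. If $s_-\ge1$, the mean of the binomial tends to infinity, so whp it exceeds half its mean, and hence $s_-$. This proves (a). $\blacksquare$

## 4. The upper bound

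### 4.1 The algorithm

Here is SP [YP, Algorithms 1 and 2]. Let $\tilde d$ be $n$ times the fraction of pairs that are edges.

1. **Trim.** Draw independent uniform weights $\omega_1,\dots,\omega_L\in[0,1]$. Set $\omega_0=0$, $A_{uv}=\omega_{x_{uv}}$ and $A_{vv}=0$. Delete the $\lfloor ne^{-\tilde d}\rfloor$ vertices of largest degree. Let $\Gamma$ be the remaining set, and let $B=A_\Gamma$ be the corresponding principal submatrix.

2. **Project.** Let $J=\lceil2\log n\rceil$. For $k=1,2,\dots$, draw a standard Gaussian vector $\xi_k$ and orthonormalize $B^J\xi_k$ against $\psi_1,\dots,\psi_{k-1}$ to get $\psi_k$ (zero if nothing remains). Let $\Pi_k$ be the orthogonal projection onto the span of $\psi_1,\dots,\psi_k$. At the first $k$ with $\|B\psi_k\|<\sqrt{\tilde d}\log\tilde d$, stop and set $\hat A=\Pi_{k-1}B$.

3. **Cluster.** Identify each $v\in\Gamma$ with the column $\hat A_v$. Take the balls of radius $r=\tilde d/\sqrt{n\log\tilde d}$ around $\lceil\log n\rceil$ random vertices of $\Gamma$. Repeatedly choose the ball with the most uncovered vertices and make those vertices a cluster, as long as there are at least $n(\log\tilde d)^4/\tilde d$ of them. Assign the rest of $\Gamma$ to the nearest chosen center. Call the clusters $S_1,S_2,\dots$

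4. **Estimate.** Let $\hat p_{ij}(\ell)=N_\ell(S_i,S_j)/(|S_i||S_j|)$, where $N_\ell(S,T)$ counts the ordered pairs in $S\times T$ with label $\ell$.

5. **Improve.** Repeat $\lfloor\log n\rfloor$ times: given the current assignment $\tau$, simultaneously move every $v\in V$ to a cluster $k$ that maximizes $\sum_{w\ne v}\log\hat p_{k\tau_w}(x_{vw})$. Unassigned vertices $w$ are omitted from the sum.

SP is given none of $K,\alpha,p$. We will see that whp there are $O(nd)$ edges, step 2 stops by $k=K+1$, and step 3 finds $K$ clusters. The cost is then $O(nd\log n)$ arithmetic operations.

### 4.2 Counting edges

By Chebyshev's inequality, whp $\big||V_k|-\alpha_kn\big|\le\sqrt{n\lambda}$ for all $k$. From now on, condition on such a $\sigma$. The counts $N_\ell(V_i,V_j)$ have variance $O(n^2)$, so whp
$$N_\ell(V_i,V_j)=|V_i||V_j|\,p_{ij}(\ell)+O(n\lambda),\qquad\text{and hence}\qquad cd\le\tilde d\le2Ld.\tag{3}$$
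Let $e(S,T)=\sum_{\ell\ge1}N_\ell(S,T)$.

**Lemma 2.** *Whp, for all $S,T\subseteq V$,*
$$e(S,T)\le C\big(\bar p\,|S||T|+\lambda|S|+\lambda|T|\big).$$

*Proof.* Fix nonempty $S,T$. Put $b=|S\cup T|$, $\mu=L\bar p|S||T|$ and $\nu=e^2\mu+3\lambda b$. Then $e\mu/\nu\le\min\{1/e,\ \bar pb\}$ and $\nu-b\ge2\lambda b$. By Chernoff's bound, the probability that at least $\nu$ edges join $S$ to $T$ is at most
$$(\bar pb)^be^{-2\lambda b}=\Big(\frac b{nd}\Big)^b.$$
At most $\binom nb3^b\le(3en/b)^b$ pairs $(S,T)$ have a given $b$. So the total failure probability is at most $\sum_{b\ge1}(3e/d)^b\to0$. Finally, $e(S,T)$ counts each edge at most twice. $\blacksquare$

### 4.3 The initial clustering

Let $M_{uv}=\sum_\ell\omega_\ell\,p_{\sigma_u\sigma_v}(\ell)$, including on the diagonal. This matrix has rank at most $K$ and entries in $[0,L\bar p]$. We only need the noise to lie below the threshold in step 2, which has order $\sqrt d\,\lambda$. We can therefore afford to lose a factor $\sqrt\lambda$ over the sharp bound $O(\sqrt d)$.

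**Lemma 3.** *Whp, $\|B-M_\Gamma\|=O(\sqrt{d\lambda})$.*

*Proof.* Condition on the weights. By Chernoff's bound, a vertex has degree at least $8Ld$ with probability at most $e^{-8Ld}$. So whp at most $ne^{-2Ld}\le ne^{-\tilde d}$ vertices do, and all of them are trimmed.

For each subset of $V$, fix a net of unit vectors supported on it. There are at most $10^n$ vectors in all. It suffices to bound $|z^\top(A-M)z|$ for the net vectors $z$ supported on $\Gamma$. The diagonal contributes at most $1$. Call a pair $u\ne v$ *light* if $|z_uz_v|\le\sqrt d/n$, and *heavy* otherwise.

*Light pairs.* For fixed $z$, the light terms $z_uz_v(A-M)_{uv}$ with $u<v$ are independent and centered. They are bounded by $\sqrt d/n$ and have total variance at most $Ld/n$. Let $\Sigma$ be their sum. The inequality $e^x\le1+x+x^2$ for $|x|\le1$ gives
$$\mathbb E\exp(\pm n\Sigma/\sqrt d)\le e^{Ln}.$$
So $|\Sigma|\le(L+3)\sqrt d$ except with probability $2e^{-3n}$. Whp this holds for all net vectors.

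*Heavy pairs.* These satisfy $|z_uz_v|\le(n/\sqrt d)z_u^2z_v^2$, so $M$ contributes at most $L\sqrt d$. For $A$, we must sum $|z_uz_v|$ over the heavy edges. Put $\gamma=\sqrt{d/\lambda}$. By the degree bound, the edges whose two coordinates differ in absolute value by a factor of at least $\gamma$ contribute at most
$$2\sum_u\deg(u)\,z_u^2/\gamma=O(d/\gamma).$$

For $a=1,\frac12,\frac14,\dots$, let $T_a=\{v:a/2<|z_v|\le a\}$, so that $\sum_aa^2|T_a|\le4$. Every other heavy edge joins sets $T_a,T_{a'}$ with $aa'>\sqrt d/n$ and $1/(2\gamma)<a'/a<2\gamma$. Summing over such $a,a'$, Lemma 2 gives
$$\sum_{a,a'}aa'\,e(T_a,T_{a'})\le C\bar p\,\frac n{\sqrt d}\Big(\sum_aa^2|T_a|\Big)^2+2C\lambda\sum_aa|T_a|\sum_{a'<2\gamma a}a'=O(\sqrt d+\lambda\gamma).$$
Since $d/\gamma=\lambda\gamma=\sqrt{d\lambda}$, the lemma follows. $\blacksquare$

**Lemma 4.** *Whp, $\|\hat A-M_\Gamma\|_F^2=O(d\lambda^2)$.*

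*Proof.* Work in an orthonormal eigenbasis of $B$, ordered by the absolute eigenvalues $\beta_1\ge\beta_2\ge\cdots$. By Cauchy–Schwarz, $j\mapsto\|B^jz\|$ is log-convex. So whenever $Bz\ne0$,
$$\frac{\|Bz\|}{\|z\|}\le\Big(\frac{\|B^Jz\|}{\|z\|}\Big)^{1/J}\le\frac{\|B^{J+1}z\|}{\|B^Jz\|}.\tag{4}$$
Note also that $(n+1)^{1/J}\le2$.

Fix $k\le K+1$. Let $G=[\xi_1,\dots,\xi_k]$, and let $H$ be its top $k\times k$ block. Whp $\|G\|\le n^{2/3}$, because $\mathbb E\|G\|_F^2\le kn$. Whp $\|H^{-1}\|\le n^{1/3}$, because $H$ is almost surely invertible and its law does not depend on $n$. Thus $R=GH^{-1}$ has top block $I$ and norm at most $n$, and $\Pi_k$ projects onto the range of $B^JR$.

Let $z$ be a unit vector with $\Pi_kz=0$, so that $R^\top B^Jz=0$. The coordinates of $B^Jz$ after the $k$th have norm at most $\beta_{k+1}^J$. The equation then shows that the first $k$ have norm at most $n\beta_{k+1}^J$. By the left half of (4), $\|Bz\|\le2\beta_{k+1}$.

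Next, if $\beta_k>0$, then $B^JR$ has rank $k$, so $\psi_k$ is a unit vector of the form $B^JRy$. We have $\|B^JRy\|\ge\beta_k^J\|y\|\ge\beta_k^J\|Ry\|/n$. By the right half of (4), $\|B\psi_k\|\ge\beta_k/2$.

Thus, with $\Pi_0=0$, whp for all $k\le K+1$,
$$\beta_k/2\le\|B\psi_k\|\le\|B(I-\Pi_{k-1})\|\le2\beta_k.$$
By Lemma 3, $\beta_{K+1}\le\|B-M_\Gamma\|=o(\sqrt d\,\lambda)$. So step 2 stops at some $k\le K+1$, and then $\|B-\hat A\|\le4\|B\psi_k\|=O(\sqrt d\,\lambda)$. Hence $\hat A-M_\Gamma$ has norm $O(\sqrt d\,\lambda)$ and rank at most $2K$. $\blacksquare$

**Lemma 5.** *Whp step 3 finds exactly $K$ clusters. After renumbering them, the set $E_0$ of misassigned or unassigned vertices has size $O(n\lambda^3/d)$.*

*Proof.* Let $i\ne j$. By (A2), $|p_{ik}(\ell)-p_{jk}(\ell)|\ge c\bar p$ for some $k$ and some $\ell\ge1$. Conditioning on all weights except $\omega_\ell$ shows that whp
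$$\Big|\sum_{\ell'}\omega_{\ell'}\big(p_{ik}(\ell')-p_{jk}(\ell')\big)\Big|\ge\bar p\,\lambda^{-1/4}.$$
Since $|V_k\cap\Gamma|\ge cn$, columns of $M_\Gamma$ from different clusters are at distance at least $c\sqrt n\,\bar p\,\lambda^{-1/4}>3r$.

Let $I_k$ be the set of $v\in V_k\cap\Gamma$ for which $\hat A_v$ is within $r/2$ of the corresponding column of $M_\Gamma$. A ball of radius $r$ meets at most one $I_k$, and it contains $I_k$ if its center lies in $I_k$. By Lemma 4, the number of vertices of $V$ in no $I_k$ is
$$b\le ne^{-\tilde d}+4\|\hat A-M_\Gamma\|_F^2/r^2=O(n\lambda^3/d).$$
So $|I_k|\ge cn$, and whp every $I_k$ contains one of the random centers.

We claim that each of the first $K$ chosen balls meets a new $I_k$ and covers all but at most $b$ of its vertices. By induction, a ball that meets no new $I_k$ gains at most $2b$ vertices. A ball centered in a new $I_k$ gains at least $|I_k|>2b$. So the chosen ball meets a new $I_k$. By maximality it gains at least $|I_k|$ vertices, and at most $b$ of them lie outside $I_k$. This proves the claim.

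After $K$ choices, every ball gains at most $2b$ vertices. The stopping threshold has order $n\lambda^4/d$, which lies strictly between $2b$ and $\min_k|I_k|$. So exactly $K$ clusters are formed, and $|E_0|\le(K+1)b$. $\blacksquare$

### 4.4 The likelihood iterations

**The estimates.** Every pair in the symmetric difference of $S_i\times S_j$ and $V_i\times V_j$ has an end in $E_0$. So for $\ell\ge1$, Lemmas 2 and 5 give
$$|N_\ell(S_i,S_j)-N_\ell(V_i,V_j)|\le2e(E_0,V)=O(n\lambda^3).$$
Also $\bar p\,\big||S_i||S_j|-|V_i||V_j|\big|\le2d|E_0|=O(n\lambda^3)$. Together with (3), this yields
$$\hat p_{ij}(\ell)=p_{ij}(\ell)+O(\lambda^3/n).$$
The same holds for $\ell=0$, because $\sum_\ell\hat p_{ij}(\ell)=1-O(1/n)$.

Define the deterministic function $\delta(\ell)=\lambda^4/(np_{11}(\ell))$. By (A3) and $p_{11}(0)\ge c$, it is tame and tends to $0$. All the $p_{ij}(\ell)$ are comparable to $p_{11}(\ell)$, so $\log(\hat p_{ij}/p_{ij})=O(\delta/\lambda)$. For any $i\ne j$, the functions $\hat g_k=\log(\hat p_{jk}/\hat p_{ik})$ therefore satisfy
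$$|\hat g_k-g_k|\le\delta.\tag{5}$$

**Fragile vertices.** For $v\in V_i$ and $j\ne i$, using the functions $g_k$ of the pair $(i,j)$, put
$$\Lambda_{vj}=\sum_{w\ne v}(g_{\sigma_w}+\delta)(x_{vw}).$$
Call $v$ *fragile* if $\Lambda_{vj}\ge-\sqrt d$ for some $j\ne i$. The set $F$ of fragile vertices does not depend on the algorithm.

Take $t$ from Lemma 1. Since $q_k(\ell)=O(p_{11}(\ell))$ and $\delta\le1$,
$$\sum_\ell p_{ik}(\ell)e^{t(g_k+\delta)(\ell)}=Z_k\sum_\ell q_k(\ell)e^{t\delta(\ell)}\le Z_k\big(1+O(\lambda^4/n)\big).$$
The terms of $\Lambda_{vj}$ are independent. So Markov's inequality for $e^{t\Lambda_{vj}}$ and Lemma 1 give
$$\mathbb P(\Lambda_{vj}\ge-\sqrt d)\le\exp\Big(\sqrt d+O(\lambda^4)+\sum_k|V_k\setminus\{v\}|\log Z_k\Big)\le e^{-nD+O(\sqrt{d\lambda})}.$$
Hence $\mathbb E|F|=o(s_+)$, and whp
$$|F|\le s_+/2\le ne^{-cd}.\tag{6}$$

**Contraction.** The rest of the argument is deterministic. Let $E$ be the set of misassigned or unassigned vertices before a round of step 5, and let $E'$ be the same set after it. Suppose $|E|\le n\lambda^4/d$, and put $X=E'\setminus F$.

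If $v\in X\cap V_i$ is moved to cluster $j\ne i$, then $\sum_w\hat g_{\tau_w}(x_{vw})\ge0$. Compare this sum with $\Lambda_{vj}<-\sqrt d$ term by term. For $w\notin E$, its term is at most the term of $\Lambda_{vj}$, by (5). For $w\in E$, both terms are tame functions of $x_{vw}$, where an omitted term counts as $0$. Therefore
$$\sqrt d\le C\big(e(\{v\},E)+\bar p|E|\big).$$
Sum over $v\in X$ and apply Lemma 2. Since $\bar p|E|\le\lambda^4$,
$$\sqrt d\,|X|\le C\lambda^4|X|+C\lambda|E|.$$
As $\lambda^4=o(\sqrt d)$, this gives $|X|\le|E|/9$. Thus
$$|E'|\le|F|+|E|/9 .$$

By Lemma 5 and (6), the hypothesis $|E|\le n\lambda^4/d$ holds initially and is preserved. After $\lfloor\log n\rfloor$ rounds,
$$\mathrm{err}\le\tfrac98|F|+n\,9^{-\lfloor\log n\rfloor}<2|F|+1.$$
Since $\mathrm{err}$ is an integer, $\mathrm{err}\le2|F|\le s_+$. This proves (b). $\blacksquare$
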